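\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\tor}{\mathfrak t}
\newcommand{\rv}{\mathrm v}
\newcommand{\rw}{\mathrm w}
\newcommand{\ru}{\mathrm u}
\newcommand{\PP}{\mathrm P}
\newcommand{\RR}{\mathrm R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Autred}{\mathrm{Aut}_{\mathrm{red}}}

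\begin{document}

\title[A short proof of weighted K-semistability]{A short proof of the weighted
K-semistability of weighted cscK manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lahdili's theorem that a polarized manifold carrying a
K\"ahler metric of constant $(\rv,\rw)$-weighted scalar curvature is
$(\rv,\rw)$-K-semistable on smooth K\"ahler test configurations. Following the
plan of Donaldson's lower bound for the Calabi functional, we compute one
weighted sum over holomorphic sections in two ways, on the manifold and on the
test configuration, and compare the results by Stokes' formula. The main
analytic input is the classical, unweighted expansion of the Bergman function;
the weights are handled by two integrations by parts. The Mabuchi energy is not
used, and the central fibre need not be reduced.
\end{abstract}
\maketitle

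\section{Introduction}\label{s:intro}

Let $(X,L)$ be a smooth polarized projective variety of dimension $n$, let
$\alpha=2\pi c_1(L)$, and let $\T$ be a real torus in the reduced automorphism
group $\Autred(X)$, with Lie algebra $\tor$. Fix a momentum polytope
$\PP\subset\tor^*$ for $(\T,\alpha)$ and smooth functions $\rv>0$ and $\rw$ on
$\PP$. Lahdili \cite{Lah19} calls a $\T$-invariant K\"ahler metric
$\omega\in\alpha$, with momentum map $m_\omega\colon X\to\PP$, a
\emph{$(\rv,\rw)$-cscK metric} if
\begin{equation}\label{e:csck}
\RR(\omega):=\Scal_{\rv}(\omega)-c\,\rw(m_\omega)=0 .
\end{equation}
Here $\Scal_{\rv}$ is the $\rv$-scalar curvature, recalled in
Section~\ref{s:scal}, and $c=c_{\rv,\rw}(\alpha)$ is a real constant whose value
will play no role. Extremal K\"ahler metrics, K\"ahler--Ricci solitons and
extremal Sasaki structures all arise from suitable choices of the weights. He
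also attaches a $(\rv,\rw)$-Futaki invariant $\cF_{\rv,\rw}(\cX,\cA)$ to each
smooth $\T$-compatible K\"ahler test configuration (see Section~\ref{s:tc}). Our
purpose is to give a direct proof of his main result, \cite[Theorem~2]{Lah19},
where the central fibre is further assumed to be reduced.

\begin{thm}\label{t:main}
If $\alpha=2\pi c_1(L)$ contains a $(\rv,\rw)$-cscK metric, then $(X,\alpha,\T)$
is $(\rv,\rw)$-K-semistable on smooth $\T$-compatible K\"ahler test
configurations: $\cF_{\rv,\rw}(\cX,\cA)\ge0$ for every such $(\cX,\cA)$, with
equality for the trivial one.
\end{thm}

The class $\cA$ is not assumed to be rational. We obtain Theorem~\ref{t:main}
from an inequality valid for all invariant metrics. In it,
$\mathrm h(\cX,\cA)$ denotes the length of the momentum interval of the circle
action on $\cX$, and $\omega^{[n]}=\omega^n/n!$.

\begin{thm}\label{t:ineq}
For every $\T$-invariant K\"ahler metric $\omega\in\alpha$ and every smooth
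$\T$-compatible K\"ahler test configuration $(\cX,\cA)$,
\[
\cF_{\rv,\rw}(\cX,\cA)\ \ge\ -2\pi\,\mathrm h(\cX,\cA)\int_X
\max\{\RR(\omega),0\}\,\omega^{[n]} .
\]
\end{thm}

For general weights, the earlier proofs known to us go through the weighted
Mabuchi energy, and have two halves. The first is a lower bound for this energy.
It is proved in \cite{Lah19} by a functional calculus for Toeplitz operators and
almost balanced metrics, and in \cite{Lah23} by convexity along weak geodesics,
after Berman--Berndtsson \cite{BB}. The second identifies $\cF_{\rv,\rw}$ with an
asymptotic slope of the energy. It needs a weighted Chen--Tian formula and an
estimate for the entropy near the central fibre. These methods lead further than
ours: to arbitrary K\"ahler classes $\alpha$ \cite{Lah23}, to uniform stability
\cite{AJL}, and to a non-Archimedean theory covering singular and non-reduced
degenerations \cite{BJ}.

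Neither half is needed here. When $\cA$ is rational, $\cX$ assigns an integer
$\lambda_i$ to each member of a suitable basis of holomorphic sections over $X$,
with $\T$-weights $\mu_i$. We expand the sum
\[
\sum_i\lambda_i\Big(\rv(\mu_i)-\frac{c}{4k}\rw(\mu_i)\Big),
\]
where $k$ is the power of the line bundle, by applying one formula on $\cX$ and
on $X$. The second-order term is given by $\cF_{\rv,\rw}$ on $\cX$, and by
$\RR(\omega)$ on $X$. The leading terms satisfy an inequality which says that a
part of $\cX$ has smaller weighted volume than the whole. Nothing is estimated
near the central fibre. Apart from textbook facts, we quote only the unweighted
Bergman expansion \eqref{e:TYZ}; from \cite{Lah19} we take only definitions.

The plan is due to Donaldson \cite{Don05}, who treated $\rv=\rw=1$ and polarized
test configurations. From that paper come the orthogonal splitting of a flag of
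sections and the comparison of $\omega$ with a Fubini--Study metric up to
$\cO(k^{-2})$. His argument has been adapted to twisted metrics by Dervan
\cite{Der} and to Sasaki manifolds by Collins--Sz\'ekelyhidi \cite{CS}. Reading a
test configuration as a filtration is an idea of Witt Nystr\"om \cite{WN}, and
counting sections on the compact total space goes back to Wang \cite{Wang} and
Odaka \cite{Oda}. What we add is Lemma~\ref{l:weight}, which brings in arbitrary
smooth weights without any weighted Bergman expansion, and the comparison in
Lemma~\ref{l:key}, which takes the place of Donaldson's study of the Chow weight
of the limit cycle.

\subsection{Outline of the paper}
Section~\ref{s:scal} fixes conventions. In Section~\ref{s:weights} we derive the
formula for weighted sums. In Section~\ref{s:tc} we recall the
$(\rv,\rw)$-Futaki invariant, prove the volume inequality, and deduce
Theorems~\ref{t:ineq} and~\ref{t:main}.

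\section{The $\rv$-scalar curvature}\label{s:scal}

In this section and the next, $(Y,J,g,\omega)$ is a compact connected K\"ahler
manifold of complex dimension $d$, on which a torus $\T$ acts by Hamiltonian
holomorphic isometries. Later $Y$ will be $X$ or $\cX$. The momentum map
$m=m_\omega$ satisfies $\iota_\xi\omega=-dm^\xi$ for $\xi\in\tor$, so that
$\grad m^\xi=-J\xi$. We put $d^c\phi=-d\phi\circ J$ and $\Delta=-\dv\grad$. We fix
a basis $(\xi_a)$ of $\tor$ and write $m^a=m^{\xi_a}$.

By \cite{At,GS}, $\PP=m(Y)$ is the convex hull of the images of the fixed points.
Any invariant K\"ahler form in $[\omega]$ equals $\omega_\phi=\omega+dd^c\phi$ for
an invariant function $\phi$, and
\begin{equation}\label{e:mphi}
m_\phi^\xi=m^\xi+d^c\phi(\xi)
\end{equation}
is a momentum map for it. Since $m_\phi=m$ at the fixed points, $m_\phi$ is the
unique momentum map of $\omega_\phi$ with image $\PP$. We always use this
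normalization. Smooth functions on $\PP$ are restrictions of smooth functions on
$\tor^*$.

\begin{defn}[\cite{Lah19}]
For $\ru\in C^\infty(\PP)$, the $\ru$-scalar curvature of $\omega$ is
\[
\Scal_{\ru}(\omega)=\ru(m)\Scal(\omega)+2\Delta(\ru(m))
+\sum_{a,b}\ru_{,ab}(m)\,g(\xi_a,\xi_b).
\]
\end{defn}

By the chain rule, this is equivalent to
\begin{equation}\label{e:scal}
\Scal_{\ru}(\omega)-\ru(m)\Scal(\omega)
=2\sum_a\ru_{,a}(m)\Delta m^a-\sum_{a,b}\ru_{,ab}(m)\,g(\xi_a,\xi_b).
\end{equation}
For a $1$-form $\gamma$, contracting $\gamma\wedge\omega^{[d]}=0$ with $\xi$ gives
\begin{equation}\label{e:contr}
dm^\xi\wedge\gamma\wedge\omega^{[d-1]}=\gamma(\xi)\,\omega^{[d]} .
\end{equation}
The following fact is well known.

\begin{lem}\label{l:vol}
The weighted volume
$\Vol_{\rv}(Y,[\omega]):=\int_Y\rv(m_\phi)\,\omega_\phi^{[d]}$ does not depend on
$\phi$.
\end{lem}

\begin{proof}
By \eqref{e:mphi} and \eqref{e:contr},
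$\frac{d}{dt}\big(\rv(m_{t\phi})\omega_{t\phi}^{[d]}\big)
=d\big(\rv(m_{t\phi})\,d^c\phi\wedge\omega_{t\phi}^{[d-1]}\big)$.
\end{proof}

\section{The weights of holomorphic sections}\label{s:weights}

Suppose that $[\omega]/2\pi$ is rational. For some integer $r>0$ there is a
Hermitian holomorphic line bundle with curvature form $r\omega$. For positive
multiples $k$ of $r$, we denote its $(k/r)$-th power by $E^k$. Its Chern
connection $\nabla$ has curvature $-\sqrt{-1}\,k\omega$. We give $H^0(Y,E^k)$ the
norm $\|s\|^2=\int_Y|s|^2\omega^{[d]}$. The theorem of Tian, Catlin, Zelditch and
Lu \cite{Ti,Ca,Ze,Lu} states that for an orthonormal basis $(s_i)$, the function
$B_k=\sum_i|s_i|^2$ satisfies
\begin{equation}\label{e:TYZ}
(2\pi)^dk^{-d}B_k=1+\frac{1}{4k}\Scal(\omega)+\cO(k^{-2})
\quad\text{in }C^2(Y),\quad\text{as } k\to\infty .
\end{equation}

For $\xi\in\tor$, consider the operator
\[
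A_\xi=m^\xi-\frac{\sqrt{-1}}{k}\nabla_\xi .
\]
Then $\sqrt{-1}\,kA_\xi$ is Kostant's lift \cite{Ko} of $\xi$ to $E^k$, which
preserves the Hermitian metric and $\nabla$. So the $A_\xi$ are commuting
self-adjoint endomorphisms of $H^0(Y,E^k)$. Multiplying $|\cdot|^2$ by
$e^{-2k\phi}$, with $\phi$ invariant, replaces $(\omega,m,\nabla)$ by
$(\omega_\phi,m_\phi,\nabla-2k\,\partial\phi)$ and leaves $A_\xi$ unchanged.

A nonzero holomorphic section $s$ has \emph{weight} $\mu\in\tor^*$ if
$A_\xi s=\mu^\xi s$ for all $\xi$. In that case
\begin{equation}\label{e:ode}
\nabla_\xi s=\sqrt{-1}\,k(\mu^\xi-m^\xi)s,\qquad
\nabla_{-J\xi}\,s=k(\mu^\xi-m^\xi)s .
\end{equation}
Hence $|s|^2$ is invariant and
\begin{equation}\label{e:grad}
d|s|^2(\grad m^\xi)=2k(\mu^\xi-m^\xi)|s|^2 .
\end{equation}
Evaluating at a maximum point of $|s|^2$ shows that $\mu\in\PP$.

If $E^k$ is very ample and $(\sigma_i)$ is any basis of sections of weights
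$\mu_i$, then $\phi=\frac1{2k}\log\sum_i|\sigma_i|^2$ defines an invariant
K\"ahler form $\omega_\phi$. It is a multiple of the pull-back of the
Fubini--Study form, and depends only on the basis. By \eqref{e:mphi} and
\eqref{e:grad},
\begin{equation}\label{e:FS}
m_\phi=\frac{\sum_i\mu_i|\sigma_i|^2}{\sum_i|\sigma_i|^2}.
\end{equation}

The next lemma shows how the $\ru$-scalar curvature is seen by a single section.
For affine $\ru$ it is a case of Tuynman's formula \cite{Tu}.

\begin{lem}\label{l:weight}
Let $\ru\in C^\infty(\PP)$. If $s\in H^0(Y,E^k)$ has weight $\mu$ and $\|s\|=1$,
then
\[
\ru(\mu)=\int_Y\Big(\ru(m)+\frac1{4k}\big(\Scal_{\ru}(\omega)
-\ru(m)\Scal(\omega)\big)\Big)|s|^2\omega^{[d]}+\cO(k^{-2}),
\]
with an implied constant independent of $k$, $\mu$ and $s$.
\end{lem}

\begin{proof}
Let $d\nu=|s|^2\omega^{[d]}$, a probability measure. For a smooth function
$Q(x,p)$ on $Y\times\tor^*$, define smooth functions on $Y\times\tor^*$ by
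\[
Q_a(x,p)=\int_0^1\frac{\partial Q}{\partial p_a}\big(x,p+t(m(x)-p)\big)\,dt,
\qquad
(TQ)(\cdot,p)=\sum_a\dv\big(Q_a(\cdot,p)\grad m^a\big).
\]
They do not involve $k$ or $s$. We have
$Q(x,m(x))-Q(x,\mu)=\sum_a(m^a(x)-\mu^a)\,Q_a(x,\mu)$. So \eqref{e:grad} and the
divergence theorem give
\begin{equation}\label{e:ibp}
\int_YQ(x,\mu)\,d\nu=\int_YQ(x,m(x))\,d\nu-\frac1{2k}\int_Y(TQ)(x,\mu)\,d\nu .
\end{equation}
Applying \eqref{e:ibp} to $Q=\ru(p)$ and then to $Q=T\ru$, we get
\[
\ru(\mu)=\int_Y\Big(\ru(m)-\frac1{2k}(T\ru)(x,m(x))\Big)d\nu
+\frac1{4k^2}\int_Y(T^2\ru)(x,\mu)\,d\nu .
\]
The last integral is bounded by $\max_{Y\times\PP}|T^2\ru|$. Finally, for
$Q=\ru(p)$ and at a point with $p=m(x)$, we have $Q_a=\ru_{,a}(m)$ and
$d_xQ_a=\frac12\sum_b\ru_{,ab}(m)\,dm^b$. Therefore
\[
-2(T\ru)(x,m(x))=2\sum_a\ru_{,a}(m)\Delta m^a
-\sum_{a,b}\ru_{,ab}(m)\,g(\xi_a,\xi_b),
\]
which is the right-hand side of \eqref{e:scal}.
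\end{proof}

From now on we put $\ru_k=\rv-\frac{c}{4k}\rw$, and we define $\RR(\omega)$ on $Y$
by the expression in \eqref{e:csck}, always with the same constant $c$.

\begin{prop}\label{p:trace}
For each $k$, let $(s_i)$ be an orthonormal basis of $H^0(Y,E^k)$ of weights
$\mu_i$. Let $a_i$ be real numbers, bounded uniformly in $i$ and $k$, and put
$f=B_k^{-1}\sum_ia_i|s_i|^2$. Then
\[
(2\pi)^d\sum_ia_i\,\ru_k(\mu_i)=k^d\int_Yf\,\rv(m)\,\omega^{[d]}
+\frac{k^{d-1}}4\int_Yf\,\RR(\omega)\,\omega^{[d]}+\cO(k^{d-2}).
\]
\end{prop}

\begin{proof}
By \eqref{e:TYZ}, the basis has $\cO(k^d)$ elements. Apply Lemma~\ref{l:weight}
to $\rv$ and to $\rw$, multiply by $a_i$ and sum:
\[
\sum_ia_i\,\ru_k(\mu_i)=\int_Y\Big(\rv(m)+\frac1{4k}\big(\RR(\omega)
-\rv(m)\Scal(\omega)\big)\Big)fB_k\,\omega^{[d]}+\cO(k^{d-2}).
\]
As $f$ is uniformly bounded, we may substitute \eqref{e:TYZ}. The two terms
$\rv(m)\Scal(\omega)$ cancel.
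\end{proof}

\section{The $(\rv,\rw)$-Futaki invariant of a smooth test
configuration}\label{s:tc}

\subsection{Test configurations and their weighted volume}

\begin{defn}[\cite{Lah19}]
A \emph{smooth $\T$-compatible K\"ahler test configuration} for $(X,\alpha)$ is a
compact connected complex manifold $\cX$ of dimension $n+1$ with a K\"ahler class
$\cA$, together with
\begin{itemize}
\item a surjective holomorphic map $\pi\colon\cX\to\mathbb P^1$, with fibres
$X_\tau$;
\item a fibre-preserving action of $\T\subset\Autred(\cX)$, and a commuting
$\C^*$-action which lifts the standard one on $\mathbb P^1$;
\item a $(\T\times\mathbb S^1)$-equivariant biholomorphism
$\cX\setminus X_0\cong X\times(\mathbb P^1\setminus\{0\})$ over $\mathbb P^1$,
which identifies $(X_1,\cA|_{X_1})$ with $(X,\alpha)$.
\end{itemize}
\end{defn}

We identify $X_1$ with $X$ and put $\G=\T\times\mathbb S^1$. Let $z=1/\pi$, a
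meromorphic function on $\cX$. Then $\cX\setminus X_0=X\times\C$, with coordinate
$z=|z|e^{\sqrt{-1}\theta}$ on $\C$, and $X_\infty=\{z=0\}$. Let $V$ be the
generator of the circle action on $\cX$, with the sign for which
$V=\partial_\theta$ on $X\times\C$.

Let $\Omega\in\cA$ be a $\G$-invariant K\"ahler form. Normalize its $\T$-momentum
map by $m_\Omega(X_1)=\PP$. This map is constant on the curves $\{x\}\times\C$
with $x$ fixed by $\T$. Hence $m_\Omega(X_\tau)=\PP$ for all $\tau\ne0$, and
$m_\Omega(\cX)=\PP$ by continuity. The field $V$ vanishes on $X_\infty$, so it is
Hamiltonian, and we take the Hamiltonian $h_\Omega$ which is zero there. As
$\grad h_\Omega=-JV$ is the outward radial field of $\C$, we have $h_\Omega\ge0$.
The normalization of $h_\Omega$ is preserved by \eqref{e:mphi}, so
$\mathrm h(\cX,\cA):=\max h_\Omega$ depends only on $\cA$.

\begin{defn}[\cite{Lah19}]
Let $\omega_{\rm FS}$ be the Fubini--Study form of area $4\pi$ on $\mathbb P^1$.
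The \emph{$(\rv,\rw)$-Futaki invariant} of $(\cX,\cA)$ is
\[
\cF_{\rv,\rw}(\cX,\cA)=-\int_{\cX}\RR(\Omega)\,\Omega^{[n+1]}
+2\int_{\cX}\rv(m_\Omega)\,\pi^*\omega_{\rm FS}\wedge\Omega^{[n]} .
\]
\end{defn}

The choice of $\Omega$ is immaterial; see Remark~\ref{r:indep}. Integrating along
the fibres and using Lemma~\ref{l:vol}, we find
\begin{equation}\label{e:fut}
\cF_{\rv,\rw}(\cX,\cA)=-\int_{\cX}\RR(\Omega)\,\Omega^{[n+1]}
+8\pi\Vol_{\rv}(X,\alpha).
\end{equation}

The positivity of $\rv$ is used only in the following lemma. It is an integrated
form of the convexity of the weighted Monge--Amp\`ere energy (compare
\cite{BWN} and \cite[Section~7]{Lah19}).

\begin{lem}\label{l:stokes}
For every $\G$-invariant K\"ahler form $\Omega\in\cA$,
\[
2\pi\int_{X_1}h_\Omega\,\rv(m_\Omega)\,\Omega^{[n]}\le\Vol_{\rv}(\cX,\cA).
\]
\end{lem}

\begin{proof}
On $X\times\C^*$ we have $d\theta(V)=1$, and $d\theta(\xi)=0$ for $\xi\in\tor$. So
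\eqref{e:contr} gives
\[
d\big(h_\Omega\,\rv(m_\Omega)\,d\theta\wedge\Omega^{[n]}\big)
=\rv(m_\Omega)\,\Omega^{[n+1]} .
\]
Apply Stokes' formula on $\{\delta\le|z|\le1\}$. By circle invariance, the
boundary component $\{|z|=1\}$ contributes the left-hand side of the lemma. The
other contribution tends to $0$ with $\delta$, since $h_\Omega=0$ on $X_\infty$.
Thus the left-hand side equals
$\int_{\{|z|\le1\}}\rv(m_\Omega)\Omega^{[n+1]}$, which is at most the integral
over all of $\cX$.
\end{proof}

\subsection{Rational classes}\label{ss:rat}
In this subsection $\cA/2\pi$ is rational. Fix a $\G$-invariant K\"ahler form
$\Omega\in\cA$ and a $\T$-invariant K\"ahler form $\omega\in\alpha$. Let $\cL^k$ be
the line bundles of Section~\ref{s:weights} for $(\cX,\Omega)$. By the
$dd^c$-lemma, we can rescale the Hermitian metric of $\cL^k|_X$ so that its
curvature form is $k\omega$. We use this metric, and the volume form of $\omega$,
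on $H^0(X,\cL^k)$. Rescaling does not change the operators $A_\xi$, so
restriction from $\cX$ to $X$ commutes with them. On $\cX$ we also have the
operator $A_V=h_\Omega-\frac{\sqrt{-1}}k\nabla_V$. We take $k$ so large that
$\cL^k$ is very ample and $H^0(\cX,\cL^k)\to H^0(X,\cL^k)$ is onto. This is
possible by the Kodaira embedding theorem and Serre vanishing.

\begin{lem}\label{l:basis}
There are an orthonormal basis $(s_i)$ of $H^0(X,\cL^k)$ of weights $\mu_i$,
integers $0\le\lambda_i\le k\,\mathrm h(\cX,\cA)$, and a basis
$(S_{ij})_{i,\ 0\le j\le\lambda_i}$ of $H^0(\cX,\cL^k)$, such that $S_{ij}$
restricts to $s_i$ on $X_1$ and has $\G$-weight $(\mu_i,j/k)$.
\end{lem}

\begin{proof}
For $j\in\R$, let $W_j\subset H^0(\cX,\cL^k)$ be the kernel of $A_V-j/k$. Both $V$
and $h_\Omega$ vanish on $X_\infty$, hence so does $A_VS$ for every section $S$.
If $S\in W_j$ and $j\neq0$, it follows that $S$ vanishes on $X_\infty$, and $S/z$
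is holomorphic on $\cX$. Since $dz(V)=\sqrt{-1}\,z$, we have $S/z\in W_{j-1}$. Only
finitely many $W_j$ are nonzero, so $W_j\ne0$ forces $j$ to be a non-negative
integer. Also $j/k\le\mathrm h(\cX,\cA)$, because weights lie in the momentum
image. The spaces $F_j=z^{-j}W_j$, for $j\ge0$, form a flag
$W_0=F_0\supset F_1\supset\cdots$. It is preserved by the $A_\xi$ with
$\xi\in\tor$, as $dz(\xi)=0$.

Restriction to $X_1$ maps $W_0$ isomorphically onto $H^0(X,\cL^k)$. It is onto,
because $S\in W_j$ and $z^{-j}S\in W_0$ have the same restriction. It is
injective, because the linear differential equations \eqref{e:ode} for $\xi=V$
show that a section in $W_0$ vanishing on $X_1$ vanishes on $X\times\C^*$.

We may thus view $(F_j)$ as a flag in $H^0(X,\cL^k)$. The orthogonal complement
of $F_{j+1}$ in $F_j$ is preserved by the self-adjoint operators $A_\xi$. Choose
in it an orthonormal basis of sections $s_i$ having weights, and put
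$\lambda_i=j$ for these sections. Let $S_i\in W_0$ extend $s_i$, and put
$S_{ij}=z^jS_i$ for $0\le j\le\lambda_i$. For fixed $j$, the $S_{ij}$ with
$\lambda_i\ge j$ form a basis of $z^jF_j=W_j$.
\end{proof}

With this basis, define a function on $X$ by
\begin{equation}\label{e:fk}
f_k=\frac{\sum_i\lambda_i|s_i|^2}{k\sum_i|s_i|^2},\qquad\text{so that}\quad
0\le f_k\le\mathrm h(\cX,\cA).
\end{equation}

\begin{lem}\label{l:key}
We have
$\displaystyle 2\pi\int_Xf_k\,\rv(m_\omega)\,\omega^{[n]}
\le\Vol_{\rv}(\cX,\cA)+\cO(k^{-2})$.
\end{lem}

\begin{proof}
Fix $k$. For $\varepsilon>0$, let $\Omega_\varepsilon\in\cA$ be the
$\G$-invariant Fubini--Study form of the basis
$(\varepsilon^{\lambda_i-j}S_{ij})$. On $X_1$, by \eqref{e:FS} applied to $\G$,
\[
\Omega_\varepsilon|_{X_1}=\omega+\frac1{2k}dd^c\log\sum_{i,j}
\varepsilon^{2(\lambda_i-j)}|s_i|^2,\qquad
(m_{\Omega_\varepsilon},h_{\Omega_\varepsilon})|_{X_1}
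=\frac{\sum_{i,j}(\mu_i,j/k)\,\varepsilon^{2(\lambda_i-j)}|s_i|^2}
{\sum_{i,j}\varepsilon^{2(\lambda_i-j)}|s_i|^2}.
\]
As $\varepsilon\to0$, only the terms with $j=\lambda_i$ survive, and their sum
$B_k=\sum_i|s_i|^2$ is positive. So these expressions converge uniformly to
$\omega_{\phi_k}$ and $(m_{\phi_k},f_k)$, where $\phi_k=\frac1{2k}\log B_k$.
Lemma~\ref{l:stokes}, applied to $\Omega_\varepsilon$, gives in the limit
\[
2\pi\int_Xf_k\,\rv(m_{\phi_k})\,\omega_{\phi_k}^{[n]}\le\Vol_{\rv}(\cX,\cA).
\]
By \eqref{e:TYZ}, $\phi_k$ is a constant plus $\cO(k^{-2})$ in $C^2(X)$. Hence
$\omega_{\phi_k}-\omega$ and $m_{\phi_k}-m_\omega$ are $\cO(k^{-2})$, and we
conclude by the bound in \eqref{e:fk}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[\bf Proof of Theorem~\ref{t:ineq}]
Suppose first that $\cA/2\pi$ is rational, and keep the notation of
Section~\ref{ss:rat}. By Lemma~\ref{l:basis}, the $\T$-weights of
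$H^0(\cX,\cL^k)$ are the $\mu_i$, each repeated $\lambda_i+1$ times.
Proposition~\ref{p:trace} with all $a_i=1$, applied on $\cX$ and on $X$, gives
\begin{align*}
(2\pi)^{n+1}\sum_i(\lambda_i+1)\,\ru_k(\mu_i)
&=k^{n+1}\Vol_{\rv}(\cX,\cA)+\frac{k^n}4\int_{\cX}\RR(\Omega)\,\Omega^{[n+1]}
+\cO(k^{n-1}),\\
(2\pi)^{n+1}\sum_i\ru_k(\mu_i)&=2\pi k^n\Vol_{\rv}(X,\alpha)+\cO(k^{n-1}).
\end{align*}
Subtracting and using \eqref{e:fut}, we obtain
\begin{equation}\label{e:first}
(2\pi)^{n+1}\sum_i\lambda_i\,\ru_k(\mu_i)
=k^{n+1}\Vol_{\rv}(\cX,\cA)-\frac{k^n}4\,\cF_{\rv,\rw}(\cX,\cA)+\cO(k^{n-1}).
\end{equation}
On the other hand, Proposition~\ref{p:trace} on $X$ with $a_i=\lambda_i/k$,
followed by Lemma~\ref{l:key}, gives
\begin{equation}\label{e:second}
(2\pi)^{n+1}\sum_i\lambda_i\,\ru_k(\mu_i)
\le k^{n+1}\Vol_{\rv}(\cX,\cA)
+\frac{k^n}4\,2\pi\int_Xf_k\,\RR(\omega)\,\omega^{[n]}+\cO(k^{n-1}).
\end{equation}
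Comparing \eqref{e:first} with \eqref{e:second}, we find
\[
\cF_{\rv,\rw}(\cX,\cA)\ge-2\pi\int_Xf_k\,\RR(\omega)\,\omega^{[n]}-\cO(k^{-1}).
\]
The desired inequality follows from \eqref{e:fk} on letting $k\to\infty$.

Now let $\cA$ be arbitrary, and let $D_1,\dots,D_q$ be the irreducible components
of $X_0$. The inclusion of $X_1$ in $\cX\setminus X_0=X\times\C$ is a homotopy
equivalence. By duality, $H^2(\cX,\cX\setminus X_0;\R)\cong H_{2n}(X_0;\R)$, and
this space is spanned by the $D_l$. So the kernel of the restriction map
$H^2(\cX,\R)\to H^2(X_1,\R)$ is spanned by the $(1,1)$-classes $[D_l]$ (compare
\cite[Proposition~3.10]{SD}). This map is defined over $\mathbb Q$, and it sends
$\cA/2\pi$ to the rational class $c_1(L)$. Rational classes are therefore dense
in the fibre $\cA/2\pi+\sum_l\R[D_l]$.

Choose $\G$-invariant closed real $(1,1)$-forms $\eta_l\in2\pi[D_l]$. For small
$t\in\R^q$, the form $\Omega_t=\Omega+\sum_lt_l\eta_l$ is K\"ahler, and
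$(\cX,[\Omega_t])$ is a test configuration for $(X,\alpha)$. The value of
$m_{\Omega_t}$ at a $\T$-fixed point of $X_1$ does not depend on $t$, nor does the
value of $h_{\Omega_t}$ on $X_\infty$. Hence $m_{\Omega_t}$ and $h_{\Omega_t}$ are
affine in $t$, and both sides of the inequality in Theorem~\ref{t:ineq} are
continuous in $t$. The inequality holds on the dense set where $[\Omega_t]/2\pi$
is rational, so it holds at $t=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:main}]
Apply Theorem~\ref{t:ineq} to a metric with $\RR(\omega)=0$. For the trivial test
configuration $X\times\mathbb P^1$, take $\Omega=\omega+\omega_{\rm FS}$. Then
$\RR(\Omega)=2\rv(m_\omega)$, and \eqref{e:fut} gives $\cF_{\rv,\rw}=0$.
\end{proof}

\begin{rem}\label{r:indep}
The argument also shows that $\cF_{\rv,\rw}$ is well defined.
Proposition~\ref{p:trace} applies on $\cX$ to any $\T$-invariant K\"ahler form
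$\Omega+dd^c\Phi$, and the weights do not depend on $\Phi$. So in the rational
case \eqref{e:first} shows that \eqref{e:fut} is independent of $\Phi$. The
general case follows by letting $t\to0$ in $\Omega_t+dd^c\Phi$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AJL} V. Apostolov, S. Jubert and A. Lahdili, \emph{Weighted K-stability
and coercivity with applications to extremal K\"ahler and Sasaki metrics}, Geom.
Topol. 27 (2023), 3229--3302.

\bibitem{At} M. F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull.
London Math. Soc. 14 (1982), 1--15.

\bibitem{BB} R. Berman and B. Berndtsson, \emph{Convexity of the K-energy on the
space of K\"ahler metrics and uniqueness of extremal metrics}, J. Amer. Math.
Soc. 30 (2017), 1165--1196.

\bibitem{BWN} R. Berman and D. Witt Nystr\"om, \emph{Complex optimal transport and
the pluripotential theory of K\"ahler--Ricci solitons}, arXiv:1401.8264.

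\bibitem{BJ} S. Boucksom and M. Jonsson, \emph{On the Yau--Tian--Donaldson
conjecture for weighted cscK metrics}, arXiv:2509.15016.

\bibitem{Ca} D. Catlin, \emph{The Bergman kernel and a theorem of Tian}, in
Analysis and geometry in several complex variables (Katata, 1997), Birkh\"auser,
1999, 1--23.

\bibitem{CS} T. Collins and G. Sz\'ekelyhidi, \emph{K-semistability for irregular
Sasakian manifolds}, J. Differential Geom. 109 (2018), 81--109.

\bibitem{Der} R. Dervan, \emph{Uniform stability of twisted constant scalar
curvature K\"ahler metrics}, Int. Math. Res. Not. (2016), 4728--4783.

\bibitem{Don05} S. K. Donaldson, \emph{Lower bounds on the Calabi functional}, J.
Differential Geom. 70 (2005), 453--472.

\bibitem{GS} V. Guillemin and S. Sternberg, \emph{Convexity properties of the
moment mapping}, Invent. Math. 67 (1982), 491--513.

\bibitem{Ko} B. Kostant, \emph{Quantization and unitary representations}, Lecture
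Notes in Math. 170, Springer, 1970, 87--208.

\bibitem{Lah19} A. Lahdili, \emph{K\"ahler metrics with constant weighted scalar
curvature and weighted K-stability}, Proc. London Math. Soc. (3) 119 (2019),
1065--1114; arXiv:1808.07811.

\bibitem{Lah23} A. Lahdili, \emph{Convexity of the weighted Mabuchi functional and
the uniqueness of weighted extremal metrics}, Math. Res. Lett. 30 (2023),
541--576.

\bibitem{Lu} Z. Lu, \emph{On the lower order terms of the asymptotic expansion of
Tian--Yau--Zelditch}, Amer. J. Math. 122 (2000), 235--273.

\bibitem{Oda} Y. Odaka, \emph{A generalization of the Ross--Thomas slope theory},
Osaka J. Math. 50 (2013), 171--185.

\bibitem{SD} Z. Sj\"ostr\"om Dyrefelt, \emph{K-semistability of cscK manifolds with
transcendental cohomology class}, J. Geom. Anal. 28 (2018), 2927--2960.

\bibitem{Ti} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic
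manifolds}, J. Differential Geom. 32 (1990), 99--130.

\bibitem{Tu} G. M. Tuynman, \emph{Quantization: towards a comparison between
methods}, J. Math. Phys. 28 (1987), 2829--2840.

\bibitem{Wang} X. Wang, \emph{Height and GIT weight}, Math. Res. Lett. 19 (2012),
909--926.

\bibitem{WN} D. Witt Nystr\"om, \emph{Test configurations and Okounkov bodies},
Compos. Math. 148 (2012), 1736--1756.

\bibitem{Ze} S. Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Int.
Math. Res. Not. (1998), 317--331.

\end{thebibliography}

\end{document}
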